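# Almost all transverse-free hypersurfaces are trivially transverse-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez, Villarreal, Watson and Whyte proved that almost every plane curve over $\mathbb F_q$ with no transverse $\mathbb F_q$-line is singular at all rational points of some line. They conjectured the analogue for $k$-planes and hypersurfaces in $\mathbb P^n$. We prove this conjecture for all $n$ and $k$, with an error term whose exponent is best possible for square $q$, and for all $q$ when $k=1$. For plane curves over $\mathbb F_p$ and $\mathbb F_{p^2}$ we find the next term of their asymptotic formula and the exact exponent of the remainder. The main tools are new bounds for the number of blocking and almost blocking sets.

## 1. Introduction

Fix $1\le k<n$ and put
$$m=n-k,\qquad Q=q^m,\qquad \theta_j=\frac{q^{j+1}-1}{q-1},\qquad \Pi=\mathbb P^n(\mathbb F_q).$$
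All linear subspaces are defined over $\mathbb F_q$. Asymptotic notation refers to $q\to\infty$ with $n$, $k$ and any named constants fixed, and is uniform in all other variables.

The *density* $\mu$ of a set of homogeneous polynomials in $\mathbb F_q[x_0,\dots,x_n]$ is the limit, as $d\to\infty$, of the proportion of forms of degree $d$ that lie in it. Write $H_f=\{f=0\}$.

- Let $\Omega=\Omega_{n,k}$ be the set of $f$ such that no $k$-plane $L$ has $H_f\cap L$ smooth of dimension $k-1$. These hypersurfaces are *transverse-free*.
- Let $\Theta\subseteq\Omega$ be the set of $f$ such that $H_f$ is singular at every rational point of some $m$-plane. These are *trivially transverse-free*.

A subset of $\Pi$ is *blocking* if it meets every $k$-plane. A blocking set is *trivial* if it contains all rational points of an $m$-plane, and *minimal* if no proper subset is blocking.

### Previous results

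Asgarli and Freidin [AF] bounded the density of smooth transverse-free plane curves. For all plane curves, Lopez, Villarreal, Watson and Whyte [LVWW, Theorem 1.2] proved
$$\mu(\Omega_{2,1})=(q^2+q+1)\,q^{-3(q+1)}\bigl(1+O(q^{-3\sqrt q+2})\bigr).$$
For $q=p$ prime, and for $q=p^2$ after adding a term for Baer subplanes, they obtained the relative error $O((q/2)^{-(q+1)/2})$. A key step was to bound the number of minimal blocking sets of size $q+r\le2q$ in the plane by $(eq/2)^{2r}$. They conjectured that $\mu(\Theta)/\mu(\Omega)\to1$ for all $n$ and $k$ [LVWW, Remark 6.4]. I know of no earlier proof in any case with $n\ge3$ and $k<n$.

A recent preprint of Sziklai [Szi] proves the linearity conjecture for planar minimal blocking sets of size less than $3(q+1)/2$, apart from some cases in characteristics 2 and 3. It does not cover larger blocking sets, which are responsible for the relative error $q^{-(1/2-o(1))q}$ in [LVWW]. We do not use it.

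### New results

For $q>2$, let $q+1+b(q)$ be the least size of a nontrivial blocking set in the plane. It is known that $\sqrt q\le b(q)\le(q+1)/2$, that $b(q)=\sqrt q$ for square $q$, and that $b(q)\le q/p$ when $q$ is a proper power of the prime $p$ (see [Hi, Chapter 13]).

**Theorem 1.** *Put $\lambda=\min\{(n+1)\,b(q)\,q^{m-1},\ q^m\}$. Then*
$$\mu(\Omega_{n,k})=\binom{n+1}{k}_{\!q}\,q^{-(n+1)\theta_m}\,(1+\Delta),\qquad |\Delta|\le q^{-(1-o(1))\lambda},$$
*and $\mu(\Omega\setminus\Theta)/\mu(\Omega)\le q^{-(1-o(1))\lambda}$. If $k=1$ or $b(q)\le q/(n+1)$, then $\Delta=q^{-(1+o(1))\lambda}$.*

Thus the conjecture holds, with relative error at most $q^{-(n+1-o(1))q^{m-1/2}}$, and this exponent is attained for square $q$. We do not claim that $\lambda$ is optimal when $k\ge2$ and $b(q)>q/(n+1)$.

In the plane we can be more precise. For a minimal blocking set $B$ and $P\in B$, let $t_P$ be the number of lines meeting $B$ only in $P$. Put
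$$W(B)=q^{-3|B|}\Bigl(1+\sum_{P\in B}\bigl(q^3-1+t_P(q-1)^2\bigr)q^{-t_P}\Bigr).$$

**Theorem 2.** *Let $n=2$ and $k=1$.*

*(a) For all prime powers $q$, summing over minimal blocking sets,*
$$\mu(\Omega)=\sum_{|B|<2q}W(B)+O\bigl(q^{-(5-o(1))q}\bigr).$$
*For $\sqrt q\le r\le3q/5$, the terms with $|B|\ge q+r$ sum to at most $q^{-3q-(3-o(1))r}$.*

*(b) For prime $q$,*
$$\mu(\Omega)=(q^2+q+1)\,q^{-3(q+1)}\Bigl(1+(q^2-1)(2q^2+1)\,q^{-q}+q^{-(3/2+o(1))q}\Bigr).$$

*(c) For $q=p^2$ with $p$ prime, the formula in (b) holds after adding to its right side*
$$(q^3+p^3)(q+1)\,q^{-3(q+p+1)}\Bigl(1+(q+p+1)\bigl(q^3-1+(q-p)(q-1)^2\bigr)q^{-(q-p)}\Bigr).$$

Both theorems use the following count, valid for all $n$ and $k$. Let $\nu(r)$ be the number of minimal blocking sets of size $Q+r$.

**Theorem 3.** *(a) For $1\le r\le Q/8$, we have $\nu(r)\le\exp\bigl(O(r+r^{2/3}\log q)\bigr)$.*

*(b) For fixed $\varepsilon>0$ and $\sqrt q\le r\le(1-\varepsilon)Q$, we have $\nu(r)\le q^{o(r)}$.*

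In the plane, part (b) replaces the bound $q^{(2+o(1))r}$ of [LVWW] by $q^{o(r)}$.

As in [LVWW], we sort hypersurfaces by their set of rational singular points. Sections 3 and 4 count the sets that are blocking or almost blocking. Section 5 bounds the probability that the unblocked $k$-planes are all non-transverse for other reasons. Sections 6 and 7 combine these estimates.

### Results quoted from finite geometry

**(F1)** (Beutelspacher [Be], Heim [He].) For $q>2$, the smallest nontrivial blocking set in $\Pi$ has exactly $\theta_m+b(q)q^{m-1}$ points.

**(F2)** (Blokhuis–Brouwer–Szőnyi [BBS, Proposition 1.5]; see also [LVWW, Lemma 5.4].) Suppose $S\subseteq\mathbb P^2(\mathbb F_q)$ has at most $2q-2$ points and no set $S\cup\{P\}$ is blocking. Then at least $2(2q-1-|S|)$ lines miss $S$.

**(F3)** (Blokhuis [Bl], Szőnyi [Sz].) For $q=p$ or $p^2$, a minimal blocking set in the plane with fewer than $3(q+1)/2$ points is a line or a Baer subplane.

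**(F4)** (See [Hi].) For odd $q$, the projective triangle is a minimal blocking set of size $3(q+1)/2$ in the plane. For square $q$ there are $(q^3+q^{3/2})(q+1)$ Baer subplanes.

## 2. Preliminaries

### 2.1. Independent jets

For a closed point $P\in\mathbb P^n$ put $J_P=\mathcal O_{\mathbb P^n,P}/\mathfrak m_P^2$. For $j\in J_P$, say that $(P,j)$ *covers* a $k$-plane $L$ if $P\in L$ and $j$ maps to zero in $\mathcal O_{L,P}/\mathfrak m_{L,P}^2$.

A form $f$ has a jet $j_P\in J_P$, obtained by dehomogenizing with a fixed coordinate that does not vanish at $P$. We have $f\in\Omega$ exactly when every $k$-plane is covered by some $(P,j_P)$. Put
$$\Sigma=\{P\in\Pi:j_P=0\}.$$
Then $f\in\Theta$ exactly when $\Sigma$ is a trivial blocking set.

Poonen [Po, Lemmas 2.1, 2.4 and 2.6] proved two facts.

- For large $d$, the jets of a random form of degree $d$ at any fixed finite set of closed points are independent and uniform.
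- For each $L$, the upper density of the forms for which $L$ is covered at a point of degree at least $i$ tends to $0$ as $i\to\infty$.

There are finitely many $k$-planes. Truncating to points of degree less than $i$ and letting $i\to\infty$ therefore shows that $\mu(\Omega)$ and $\mu(\Theta)$ exist. They equal the probabilities of the corresponding events when *all* the $j_P$ are independent and uniform. From now on $\mu$ denotes this product measure.

Each point of $\Pi$ lies in $\Sigma$ independently with probability $q^{-n-1}$. For a $k$-plane $L$,
$$\sum_{P\in L}\mu\bigl((P,j_P)\text{ covers }L\bigr)=\sum_{P\in L}q^{-(k+1)\deg P}\le\sum_{i\ge1}\frac1{q^i-1}\le\frac4q.\tag{1}$$
If $k=1$ and $P\in L$ is rational, then
$$\mu(L\text{ is covered at a closed point other than }P)=1-\zeta_{\mathbb A^1}(2)^{-1}=1/q.\tag{2}$$

The conjecture in [LVWW] also allows $k=n$. That case is immediate: $\mu(\Theta)\sim1/q$, while the terms $i\ge2$ in (1) give $\mu(\Omega\setminus\Theta)=O(q^{-2})$.

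We will use the estimate
$$\binom{|\Pi|}{s}\le\frac{(2Qq^k)^s}{s!}\le e^{2Q}q^{ks}.\tag{3}$$

We also use the standard *bounded differences* bound. Suppose a function of $t$ independent bits, or of a uniformly random $t$-subset of a finite set, changes by at most $c$ when one bit is flipped or one element is exchanged. Then its variance is at most $tc^2$, because its Doob martingale has $t$ increments, each bounded by $c$.

### 2.2. A random subspace

Let $\phi:\mathbb F_q^{n+1}\to\mathbb F_q^m$ be a uniformly random linear map, and let $K\subseteq\Pi$ be its projectivized kernel. The events $P\in K$ have probability $1/Q$ and are pairwise independent. For $A\subseteq\Pi$ and $P\in\Pi$ define
$$\delta(A)=\Pr(K\cap A=\emptyset),\qquad \delta_P(A)=\Pr\bigl(K\cap(A\setminus\{P\})=\emptyset\mid P\in K\bigr).$$

**(K1)** Adding a point to $A$ decreases each of $\delta(A)$ and $\delta_P(A)$ by an amount in $[0,1/Q]$. In particular $|A|\ge(1-\delta(A))Q$.

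**(K2)** The set $A$ is blocking if and only if $\delta(A)=0$. The proportion of $k$-planes missing $A$ is at least $\delta(A)$. The proportion of $k$-planes through $P$ missing $A\setminus\{P\}$ is at least $\delta_P(A)$.

Indeed, $\dim K\ge k$, and every $k$-plane occurs as $K$. By symmetry, a uniformly random $k$-plane inside $K$ is uniform among all $k$-planes. The same holds for $k$-planes through $P$, conditionally on $P\in K$.

**(K3)** For every real function $h$ of $\phi$,
$$\sum_{P\in\Pi}\bigl(\mathbb E[h\mid P\in K]-\mathbb Eh\bigr)^2\le Q\,\mathbb Eh^2.$$
This follows from Bessel's inequality for the orthonormal functions $(Q\,1_{P\in K}-1)/\sqrt{Q-1}$.

The next lemma is a form of the polynomial argument of Jamison [J] and Brouwer–Schrijver [BS]. See [BB] for the plane and [SW, LSV] for higher dimensions.

**Lemma 4.** *Let $B$ be a minimal blocking set and $P\in B\subseteq A$. Then $\delta_P(A)\ge2-|A|/Q$. Consequently, a set with fewer than $2Q$ points contains at most one minimal blocking set.*

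*Proof.* By (K1) we may assume $A=B$. Choose coordinates with $P=(1:0:\dots:0)$ and identify $\mathbb F_q^m$ with $\mathbb F_Q$. Then $\phi(v)=\sum a_iv_i$ with $a$ uniform in $\mathbb F_Q^{n+1}$. Choose a vector $v_R$ representing each point $R$, and put
$$F(a)=\prod_{R\in B\setminus\{P\}}\phi(v_R).$$
This polynomial has degree $|B|-1$. As a function on $\mathbb F_Q^{n+1}$ it is not identically zero, because $B\setminus\{P\}$ is not blocking. It vanishes wherever $a_0\ne0$, because $B$ is blocking.

Its unique representative of degree less than $Q$ in each variable is therefore $(1-a_0^{Q-1})F_0(a_1,\dots,a_n)$ with $F_0\ne0$. Passing to this representative does not raise the total degree, so $\deg F_0\le|B|-Q$. The Schwartz–Zippel lemma gives
$$\delta_P(B)=\Pr(F_0\ne0)\ge2-|B|/Q.$$

If $A$ contains a second minimal blocking set $B'$, take $P\in B\setminus B'$. Then $\delta_P(A)=0$, so $|A|\ge2Q$. ∎

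## 3. Counting almost blocking sets

We show that every set of $O(Q)$ points has a core drawn from a small family, and that the remaining points block no more efficiently than random points.

The core is built from small "fingerprints", as in the container method of Kleitman and Winston [KW]. Analytic continuation shows that a sparse random fingerprint suffices. A similar use of complex analysis occurs in lossy population recovery [MS].

**Lemma 5.** *Fix $C\ge1$ and $0<\varepsilon<1$. For large $q$ there is a family $\mathcal F$ of at most $q^{\varepsilon Q}$ subsets of $\Pi$ with the following property. Every $S\subseteq\Pi$ with $|S|\le CQ$ has a subset $A\in\mathcal F$ such that*

1. *$\delta(A)\le e^C(\delta(S)+\varepsilon)$;*
2. *$|\delta_P(S)-\delta(S)|\le\varepsilon$ for all but at most $\varepsilon Q$ points $P\in S\setminus A$.*

*Proof.* Put
$$\gamma=\frac{\varepsilon}{2C+1},\qquad s=\Bigl\lceil\frac{3C}{\gamma}\Bigr\rceil,\qquad \eta=\frac{\varepsilon}{4(n+1)Cs},\qquad I=[\eta/2,\eta].$$

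*Step 1: an analytic fact.* There is $\beta=\beta(\gamma,\eta)>0$ with the following property. If $\psi$ is holomorphic on the disc $|z-1|<1$, is bounded there by $2$, and has $\max_{[\gamma,1]}|\psi|\ge\gamma$, then $|\psi|\ge2\beta$ on at least half of $I$ in measure.

Otherwise there are such functions $\psi_i$ with $|\psi_i|<1/i$ on at least half of $I$. By Montel's theorem a subsequence converges locally uniformly to a holomorphic $\psi$, and $\max_{[\gamma,1]}|\psi|\ge\gamma$. For every $\xi>0$ we have $|\psi|\le\xi$ on at least half of $I$. Hence $\psi$ vanishes on at least half of $I$, contradicting the identity theorem.

*Step 2: the family.* For $A\subseteq\Pi$ let
$$D(A)=\{P\notin A:|\delta_P(A)-\delta(A)|\ge\beta\}.$$
Applying (K3) to $h=1_{K\cap A=\emptyset}$ gives $|D(A)|\le Q/\beta^2$.

A *successor* of $A$ is a set $A\cup T\cup D'$ with $|T|\le2\eta CQ$ and $D'\subseteq D(A\cup T)$. Since $|\Pi|+1\le q^{n+1}$, each set has at most $q^{\varepsilon Q/(2s)}2^{Q/\beta^2}$ successors. Let $\mathcal F$ consist of the sets reached from $\emptyset$ in at most $s$ successor steps. For large $q$,
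$$|\mathcal F|\le(s+1)\,q^{\varepsilon Q/2}\,2^{sQ/\beta^2}\le q^{\varepsilon Q}.$$

*Step 3: growing the core.* Fix $S$. Given $A\subseteq S$, put $U=S\setminus A$. Let $T_z$ contain each point of $U$ independently with probability $z$. For $P\in U$ define
$$g(z)=\mathbb E\,\delta(A\cup T_z)=\mathbb E\bigl[1_{K\cap A=\emptyset}(1-z)^{|K\cap U|}\bigr],$$
$$g_P(z)=\mathbb E\,\delta_P(A\cup T_z)=\mathbb E\bigl[1_{K\cap A=\emptyset}(1-z)^{|K\cap U|-1}\mid P\in K\bigr].$$
The polynomial $\psi_P=g_P-g$ is bounded by $2$ on $|z-1|<1$ and by $1$ on $[0,1]$. Call $P$ *exceptional* if $\max_{[\gamma,1]}|\psi_P|\ge\gamma$.

Suppose at least $\gamma Q$ points are exceptional. Choose $z$ uniformly in $I$ and then choose $T_z$. Given $z$, the variable $\delta_P(A\cup T_z)-\delta(A\cup T_z)$ has mean $\psi_P(z)$. Its variance is at most $C/Q$, by (K1) and bounded differences. By Step 1 and Chebyshev's inequality, each exceptional point lies in $T_z\cup D(A\cup T_z)$ with probability at least $1/2-o(1)$. Also $|T_z|\le2\eta CQ$ with probability $1-o(1)$.

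Hence there is $T\subseteq U$ with $|T|\le2\eta CQ$ such that $T\cup D(A\cup T)$ contains at least $\gamma Q/3$ points of $U$. So $A$ has a successor inside $S$ that is larger by at least $\gamma Q/3$.

Starting from $\emptyset$, this can happen at most $s$ times. We therefore reach $A\in\mathcal F$ with $A\subseteq S$ and fewer than $\gamma Q$ exceptional points.

*Step 4: the conclusions.* Property 2 follows from $\psi_P(1)=\delta_P(S)-\delta(S)$. For property 1, put $a=|U|/Q\le C$. Differentiating $g$ gives
$$g'=-\frac1Q\sum_{P\in U}g_P=-ag-\frac1Q\sum_{P\in U}\psi_P.$$
Multiply by $e^{a(z-1)}$ and integrate over $[0,1]$. The integral of $|\psi_P|$ is at most $2\gamma$ for non-exceptional $P$ and at most $1$ for exceptional $P$. Hence
$$|\delta(S)-e^{-a}\delta(A)|\le\frac1Q\sum_{P\in U}\int_0^1|\psi_P|\le2C\gamma+\gamma=\varepsilon.\qquad∎$$

Call $S\subseteq\Pi$ *almost blocking* if $|S|\le(n+2)Q$ and $\delta(S)\le q^{-1/2}$. By (K1), such a set has $|S|\ge Q-o(Q)$.

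**Corollary 6.** *(a) Uniformly in the integer $x$,*
$$\sum_{\substack{S\text{ almost blocking}\\ |S|=Q+x}}q^{-(n+1)|S|}\le q^{-(n+1)Q-(m+1)x+o(Q)}.$$

*(b) For fixed $c>0$, there are at most $q^{o(Q)}$ minimal blocking sets of size at most $(2-c)Q$.*

*Proof.* Apply Lemma 5 with $C=n+2$ and an arbitrarily small fixed $\varepsilon$.

(a) For large $q$, property 1 and (K1) give $|A|\ge(1-2e^C\varepsilon)Q$. So $|S\setminus A|\le x+2e^C\varepsilon Q$. By (3), the number of sets $S$ is at most
$$q^{\varepsilon Q}\,e^{2Q}\,q^{k(x+2e^C\varepsilon Q)}.$$
Since $\varepsilon$ is arbitrary, the number is at most $q^{kx+o(Q)}$. Finally $n+1-k=m+1$.

(b) Take $\varepsilon<c$. Such a set $B$ has $\delta(B)=0$, and Lemma 4 gives $\delta_P(B)\ge c$ for all $P\in B$. Property 2 therefore gives $|B\setminus A|\le\varepsilon Q$. So there are at most $q^{\varepsilon Q}q^{(n+1)\varepsilon Q}$ choices for $B$. ∎

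## 4. Proof of Theorem 3

Part (b) follows from part (a) when $r\le Q/8$, and from Corollary 6(b) when $r>Q/8$. We prove (a) by showing that a few random points of a minimal blocking set usually confine the next point to a small set.

For $T\subseteq\Pi$ put
$$h_T=\max\{|K\cap T|-1,\,0\},\qquad y_P(T)=\mathbb E[h_T\mid P\in K].$$
For $t=|T|$ with $2\le t\le2r$ put
$$u_t=\frac{t(t-1)}{16rQ},\qquad Y(T)=\{P\in\Pi:y_P(T)\ge2u_t\}.$$

*The set $Y(T)$ is small.* Write $Z=|K\cap T|$. Then $h_T\le Z(Z-1)/2$ and $h_T^2\le Z(Z-1)$. Pairwise independence gives $\mathbb E\,Z(Z-1)=t(t-1)/Q^2$. Since $r\le Q/8$, we get $\mathbb Eh_T\le u_t$. Now (K3) gives
$$|Y(T)|\le\frac{t(t-1)}{Q\,u_t^2}\le\frac{512\,Qr^2}{t^2}.\tag{4}$$

*The set $Y(T)$ usually contains the next point.* Let $B$ be a minimal blocking set of size $Q+r$, and let $P\in B$. For every $2r$-subset $V$ of $B\setminus\{P\}$, Lemma 4 gives $\delta_P(V)\ge\delta_P(B)\ge1-r/Q$. Therefore
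$$y_P(V)=\frac{2r}Q-\bigl(1-\delta_P(V)\bigr)\ge\frac rQ.$$

For fixed $K$, choose a path with vertex set $K\cap V$. It has $h_V$ edges. For $T\subseteq V$, the edges with both ends in $T$ form a forest on $K\cap T$, so there are at most $h_T$ of them. Averaging over the $t$-subsets $T$ of $V$ gives
$$\mathbb E_T\,h_T\ge\frac{t(t-1)}{2r(2r-1)}\,h_V.$$
Now average over $K\ni P$ and over $V$. For a uniformly random $t$-subset $T$ of $B\setminus\{P\}$ we obtain $\mathbb E_T\,y_P(T)\ge4u_t$.

Adding to $T$ a point other than $P$ increases $y_P(T)$ by an amount in $[0,1/Q]$. So exchanging one element changes it by at most $1/Q$, and its variance is at most $t/Q^2$. By Chebyshev's inequality,
$$\Pr\nolimits_T\bigl(P\notin Y(T)\bigr)\le\frac{t}{4Q^2u_t^2}\le\frac{256\,r^2}{t^3}.\tag{5}$$

*Entropy.* Assume $\nu(r)>0$. Choose $B$ uniformly among the $\nu(r)$ sets, and then a uniformly random sequence $P_1,\dots,P_{2r+1}$ of distinct points of $B$. Two sets of size $Q+r$ with $2r+1$ common points have a union of size less than $2Q$. So by Lemma 4 the sequence determines $B$, and its Shannon entropy satisfies
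$$H(P_1,\dots,P_{2r+1})\ge\log\nu(r)+(2r+1)\log(Q/2).\tag{6}$$

Given $B$ and $P_{t+1}$, the set $T=\{P_1,\dots,P_t\}$ is a uniform $t$-subset of $B\setminus\{P_{t+1}\}$. Reveal first whether $P_{t+1}\in Y(T)$. Then (4) and (5) give, for $2\le t\le2r$,
$$H(P_{t+1}\mid P_1,\dots,P_t)\le\log2+\log\frac{512\,Qr^2}{t^2}+\min\Bigl\{1,\frac{256\,r^2}{t^3}\Bigr\}\log|\Pi|.$$
Also $H(P_1,P_2)\le2\log|\Pi|$. We have
$$\sum_{t=2}^{2r}\log(r/t)=O(r),\qquad \sum_{t\ge2}\min\{1,256r^2/t^3\}=O(r^{2/3}).$$
The chain rule therefore gives
$$H(P_1,\dots,P_{2r+1})\le(2r-1)\log Q+O(r+r^{2/3}\log q).$$
Comparing with (6) proves (a). ∎

## 5. The cost of the unblocked $k$-planes

A *witness* is a pair $(P,j)$ with $P$ a closed point and $j\in J_P$, where $j\ne0$ if $P$ is rational. For $S\subseteq\Pi$, let $\tau(S)$ be the least number of witnesses, at distinct closed points outside $S$, that together cover all $k$-planes missing $S$. This is finite, because each $k$-plane has infinitely many non-rational closed points.

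The next lemma replaces the planar sub-independence theorem [LVWW, Theorem 4.1].

**Lemma 7.** $\ \mu(\Omega\cap\{\Sigma=S\})\le q^{-(n+1)|S|}\,(4/q)^{\tau(S)}$.

*Proof.* Order the $k$-planes missing $S$. Consider sequences of witnesses at distinct points $P_i\notin S$. Call such a sequence *admissible* if each term covers the first of these $k$-planes not covered by the earlier terms. Give it the weight $\prod_i|J_{P_i}|^{-1}$. By (1) and induction, the admissible sequences of length $t$ have total weight at most $(4/q)^t$.

Suppose $\Omega$ holds and $\Sigma=S$. We build an admissible sequence from the actual jets. The first uncovered $k$-plane missing $S$ is covered by some $(P,j_P)$. This pair is a witness, since $P\notin\Sigma$. The point $P$ is new, since the earlier pairs do not cover this plane. By the definition of $\tau(S)$, the process continues for at least $\tau(S)$ steps.

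For a given admissible sequence, the probability that it agrees with the actual jets and that $S\subseteq\Sigma$ is $q^{-(n+1)|S|}$ times its weight. Sum over the sequences of length $\tau(S)$. ∎

**Lemma 8.** *(a) We have $\tau(S)\ge qQ\,\delta(S)$.*

*(b) If $S$ is not blocking, then $|S|+\tau(S)\ge2Q-Q/q-1$.*

*(c) If $n=2$, then $\tau(S)$ is at least the number of lines missing $S$.*

*Proof.* To each witness $w=(P,j)$ we attach a rational point $R_w$ lying on every $k$-plane that $w$ covers.

- If $P$ is rational, put $R_w=P$. Since $j\ne0$, the witness covers either nothing or exactly the $k$-planes through $P$ in one hyperplane through $P$. These form a proportion $\theta_{m-1}/\theta_{n-1}\le1/q$ of the $k$-planes through $R_w$.
- If $P$ is not rational, the smallest $\mathbb F_q$-rational linear subspace containing $P$ contains a line $\ell$. Choose a rational point $R_w\in\ell$. Every $k$-plane covered by $w$ contains $\ell$. The $k$-planes containing $\ell$ form a proportion $\theta_{k-1}/\theta_{n-1}\le1/Q$ of those through $R_w$.

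A proportion $\theta_k/\theta_n\le1/Q$ of all $k$-planes pass through $R_w$. So a witness covers a proportion at most $1/(qQ)$ of all $k$-planes, and (a) follows from (K2). For $n=2$ a witness covers at most one line, which gives (c).

For (b), take a cover by $\tau(S)$ witnesses at distinct points, and let $A$ be the union of $S$ with their points $R_w$. Then $A$ is blocking. Since $S$ is not, a minimal blocking subset of $A$ contains a point $R\notin S$. Let $v$ be the number of witnesses in the cover with $R_w=R$, so that
$$|A|\le|S|+\tau(S)-v+1.$$

By Lemma 4 and (K2), a proportion at least $2-|A|/Q$ of the $k$-planes through $R$ miss $A\setminus\{R\}$. These planes miss $S$, so they are covered. They can only be covered by the $v$ witnesses with $R_w=R$, at most one of which is at a rational point. Hence
$$2-\frac{|S|+\tau(S)-v+1}{Q}\le\frac vQ+\frac1q,$$
which is (b). ∎

## 6. Proof of Theorem 1

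We first discard the sets $\Sigma$ that are not almost blocking. By (3),
$$\mu\bigl(|\Sigma|\ge(n+2)Q\bigr)\le e^{2Q}q^{-(m+1)(n+2)Q}.$$
Next, $\sum_{S\subseteq\Pi}q^{-(n+1)|S|}=(1+q^{-n-1})^{|\Pi|}\le e$. So Lemmas 7 and 8(a) give
$$\mu\bigl(\Omega\cap\{\delta(\Sigma)>q^{-1/2}\}\bigr)\le e\,(4/q)^{\sqrt q\,Q}.$$
Since $m\ge1$, these two bounds yield
$$\mu\bigl(\Omega\cap\{\Sigma\text{ is not almost blocking}\}\bigr)\le q^{-2(n+2)Q+o(Q)}.\tag{7}$$
Combining (7) with Corollary 6(a), we get for fixed $0\le c\le1$
$$\mu\bigl(\Omega\cap\{|\Sigma|\ge(1+c)Q\}\bigr)\le q^{-(n+1+(m+1)c)Q+o(Q)}.\tag{8}$$

**Upper bound.** On $\Omega\setminus\Theta$, at least one of the following three cases occurs.

*Case 1: $|\Sigma|\ge3Q/2$.* By (8), this contributes at most $q^{-(n+2)Q+o(Q)}$.

*Case 2: $\Sigma$ is not blocking.* By (7) we may assume that $\Sigma$ is almost blocking. Write $|\Sigma|=Q+x$, so that $-o(Q)\le x\le(n+1)Q$. Lemma 8(b) gives $\tau(\Sigma)\ge Q-x-o(Q)$. By Lemma 7 and Corollary 6(a), each $x$ contributes at most
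$$q^{-(n+1)Q-(m+1)x-(Q-x)+o(Q)}=q^{-(n+2)Q-mx+o(Q)}.$$
The total is again at most $q^{-(n+2)Q+o(Q)}$.

*Case 3: $\Sigma$ contains a nontrivial minimal blocking set of size less than $3Q/2$.* By (F1), this set has size at least $Q+r_0$, where
$$r_0=\theta_{m-1}+b(q)q^{m-1},\qquad \sqrt q\le r_0\le3b(q)q^{m-1}.$$
By Theorem 3(b), this case contributes at most
$$\sum_{r_0\le r<Q/2}\nu(r)\,q^{-(n+1)(Q+r)}\le q^{-(n+1)(Q+r_0)+o(r_0)}=q^{-(n+1)\theta_m-(n+1-o(1))b(q)q^{m-1}}.$$

Put $M=\binom{n+1}{k}_q\,q^{-(n+1)\theta_m}$. The Gaussian coefficient is the number of $m$-planes, and it is $q^{O(1)}$. Since $\theta_m=Q+o(Q)$, the three cases give
$$\mu(\Omega\setminus\Theta)\le M\,q^{-(1-o(1))\lambda}.$$
The union of two distinct $m$-planes has at least $\theta_m+Q$ rational points. So the Bonferroni inequalities give
$$\mu(\Theta)=M\bigl(1+O(q^{-(n+1)Q+O(1)})\bigr).\tag{9}$$
As $\lambda\le Q$, this proves both upper bounds in Theorem 1.

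**Sharpness.** Let $B$ be a smallest nontrivial blocking set. The event $\Sigma=B$ lies in $\Omega\setminus\Theta$. Its probability is at least $q^{-(n+1)|B|}(1-|\Pi|q^{-n-1})$. So by (F1), for large $q$,
$$\mu(\Omega\setminus\Theta)\ge\tfrac12\,q^{-(n+1)\theta_m-(n+1)b(q)q^{m-1}}.\tag{10}$$

Now let $k=1$. Fix a hyperplane $\Lambda$ and a rational point $P\in\Lambda$. Consider the event defined by these two conditions:

- $\Sigma\cap\Lambda=\Lambda(\mathbb F_q)\setminus\{P\}$.
- Each of the $Q$ lines $L$ through $P$ not contained in $\Lambda$ is covered at a point of $L\setminus\{P\}$, and $L\setminus\{P\}$ contains no point of $\Sigma$.

This event lies in $\Omega\setminus\Theta$. By (2), the requirement on each line has probability at least $1/q-q^{-n}\ge1/(2q)$. The requirements on $\Lambda$ and on the individual lines involve disjoint sets of closed points, so they are independent. Hence
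$$\mu(\Omega\setminus\Theta)\ge q^{-(n+1)\theta_m}(2q)^{-Q}.\tag{11}$$

If $b(q)\le q/(n+1)$, use (10). If $k=1$, use the larger of (10) and (11). In either case $\mu(\Omega\setminus\Theta)\ge Mq^{-(1+o(1))\lambda}$. The error in (9) is negligible in comparison, so $\Delta=q^{-(1+o(1))\lambda}$. ∎

## 7. Proof of Theorem 2

Now $n=2$, $k=m=1$ and $Q=q$. For a minimal blocking set $B$ let
$$\Omega_B=\Omega\cap\{|B\setminus\Sigma|\le1\}.$$

**Lemma 9.** $\ \mu(\Omega_B)=W(B)$.

*Proof.* The event $B\subseteq\Sigma$ lies in $\Omega$ and has probability $q^{-3|B|}$.

Suppose instead that $B\setminus\Sigma=\{P\}$, and put $t=t_P$. Then $\Omega$ holds exactly when the $t$ lines meeting $B$ only in $P$ are all covered. Of the $q^3-1$ nonzero jets at $P$, exactly $t(q-1)$ cover one of these lines, and none covers two.

With $P$ removed, these lines are disjoint from one another and from $B$. By (2), each is covered away from $P$ independently with probability $1/q$. So this case has probability
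$$q^{-3|B|}\Bigl(\bigl(q^3-1-t(q-1)\bigr)q^{-t}+t(q-1)q^{-t+1}\Bigr)=q^{-3|B|}\bigl(q^3-1+t(q-1)^2\bigr)q^{-t}.$$
Sum over $P\in B$. ∎

**Proof of (a).** We have $W(B)\le q^{-3|B|+O(1)}$. So Corollary 6(a) gives, for fixed $0<c<1$,
$$\sum_{(1+c)q\le|B|<2q}W(B)\le q^{-(3+2c)q+o(q)}.\tag{12}$$

Fix a small $\varepsilon>0$. Let $G$ be the event $|\Sigma|\le(2-\varepsilon)q$. Let $\mathcal B$ be the family of minimal blocking sets of size at most $(2-\varepsilon)q+1$. By Corollary 6(b), $|\mathcal B|\le q^{o(q)}$.

The events $\Omega_B\cap G$ are pairwise disjoint for large $q$. Indeed, on $\Omega_B\cap\Omega_{B'}\cap G$ we have $|B\cup B'|\le|\Sigma|+2<2q$, so $B=B'$ by Lemma 4. Put
$$X=(\Omega\cap G)\setminus\bigcup_{B\in\mathcal B}\Omega_B.$$
By disjointness and Lemma 9,
$$\Bigl|\mu(\Omega)-\sum_{B\in\mathcal B}W(B)\Bigr|\le\mu(X)+(1+|\mathcal B|)\,\mu(\Omega\setminus G).$$
By (8), the last term is at most $q^{-(5-2\varepsilon)q+o(q)}$.

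On $X$, no set $\Sigma\cup\{P\}$ is blocking. Write $|\Sigma|=q+x$. Then (F2) and Lemma 8(c) give $\tau(\Sigma)\ge2(q-1-x)$. By (7), Lemma 7 and Corollary 6(a),
$$\mu(X)\le q^{-8q+o(q)}+\sum_{-q\le x\le(1-\varepsilon)q}q^{-3q-2x+o(q)}\,(4/q)^{2(q-1-x)}\le q^{-5q+o(q)}.$$

By (12) with $c=1-\varepsilon$, extending the sum from $\mathcal B$ to all $B$ with $|B|<2q$ changes it by at most $q^{-(5-2\varepsilon)q+o(q)}$. Since $\varepsilon$ is arbitrary, the expansion in (a) follows.

Now let $\sqrt q\le r\le3q/5$. By Theorem 3(b), the terms with $q+r\le|B|\le19q/10$ sum to at most $q^{-3q-(3-o(1))r}$. By (12), the terms with larger $|B|$ sum to at most $q^{-3q-9q/5+o(q)}$. This obeys the same bound, because $3r\le9q/5$.

**Proof of (b) and (c).** Let $q=p$ or $p^2$. For large $q$ the prime $p$ is odd. By (a), the terms with $|B|\ge3(q+1)/2$ sum to at most $q^{-(9/2-o(1))q}$. By (F4), they sum to at least $q^{-9(q+1)/2}$. Together with the error in (a), they therefore contribute $q^{-(9/2+o(1))q}$.

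By (F3), all other terms come from lines and Baer subplanes. There are $q^2+q+1$ lines. Each has $t_P=q$ at every point, so
$$W(\text{line})=q^{-3(q+1)}\bigl(1+(q^2-1)(2q^2+1)q^{-q}\bigr).$$
For $q=p^2$ there are also $(q^3+p^3)(q+1)$ Baer subplanes. Each has $q+p+1$ points, with $t_P=q-p$ at every point. Substituting these values gives (b) and (c). ∎
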